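\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}\newcommand{\cG}{\mathcal G}\newcommand{\cB}{\mathcal B}
\newcommand{\tm}{\tilde\mu}\newcommand{\tF}{\tilde F}\newcommand{\tY}{\tilde Y}
\newcommand{\hT}{\hat T}\newcommand{\hTc}{\hat T^{\rm cond}}\newcommand{\Tc}{T^{\rm cond}}
\DeclareMathOperator{\var}{var}\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sd}{sd}\DeclareMathOperator{\Kol}{Kol}

\title{Sharp normal approximation for the multivariate Azadkia--Chatterjee coefficient under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
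Huang, Li and Wang extended the Azadkia--Chatterjee coefficient to a vector response $Y$ and proved that it is asymptotically normal when $Y$ is independent of the covariate $Z$. We remove the independence assumption and find the sharp rate. For every joint law with $Y$ non-constant, the Kolmogorov distance between the standardized coefficient $\hT$ and the normal law is at most $C/(n\sd(\hT))$, and this order cannot be improved. If $Y$ is not a function of $Z$, we show that $\sd(\hT)$ has order $n^{-1/2}$. The error is then $O(n^{-1/2})$, uniformly over all laws that stay away from functional dependence. No continuity or smoothness is assumed. We obtain corresponding results for the conditional coefficient, show that the Wald test of independence has level error $O(n^{-1/2})$, and give a variance estimator that is consistent under arbitrary dependence.
\end{abstract}

\section{Introduction}

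The coefficients of \citet{C21} and \citet{AC} estimate a number in $[0,1]$ that is zero exactly under independence and one exactly under functional dependence. \citet{HLW}, henceforth HLW, extended the Azadkia--Chatterjee coefficient and its conditional version to a vector response. Their main distributional result (their Theorem~5) is a central limit theorem for any \emph{independent} pair $(Y,Z)$ with $Y$ non-constant. It removes regularity conditions from earlier null results of \citet{DGS} and \citet{SDH}.

A measure of the strength of dependence also needs a distribution theory away from independence. \citet{LH} proved asymptotic normality for a scalar response that is not a function of the covariate, assuming a continuous joint distribution function. They left perfect dependence open. \citet{GHL} treated the conditional coefficient, for a scalar response and under conditions on the joint law. \citet{K} and \citet{CGP} studied Chatterjee's original coefficient, whose covariate is scalar. \citet{CHC} considered a different, bias-corrected coefficient on metric spaces, assuming smoothness and a lower bound on the variance. As for rates, \citet{LSX} obtained the optimal one for Chatterjee's original coefficient under independence. The general theory of stabilizing functionals \citep{LSY} requires volume regularity of the underlying measure.

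This leaves the following question: \emph{how close to normal is the coefficient when nothing is assumed about the joint law?} We prove that the distance is at most $C/(n\sd(\hT))$, for both the unconditional and the conditional coefficient, and that this bound is attained. We then prove that the variance has order $1/n$ precisely when $Y$ is not a function of $Z$. The result is a Berry--Esseen theorem with rate $n^{-1/2}$ that allows dependence, ties and singular covariates. The first bound also yields normal limits under perfect dependence. To our knowledge these results are new even for scalar $Y$. As in \citet{LH}, we centre at the mean; we show that centring at the population coefficient fails in general.

Section~\ref{s:pre} recalls the coefficients. Section~\ref{s:main} states the main results, and Section~\ref{s:var} treats studentization. Sections~\ref{s:pop} and~\ref{s:conv} contain the main proofs, and the appendix contains the remaining ones.

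\medskip\noindent{\bf Notations.} Inequalities and minima $\wedge$ of vectors are entrywise. We write $\|\cdot\|_p$ for the $L^p(\pr)$ norm and $O_2(a)$ for a variable with $L^2$ norm at most $Ca$. With $\Phi$ the standard normal distribution function, put
\[
\Kol(f):=\sup_t\Big|\pr\Big(\frac{f-\E f}{\sd(f)}\le t\Big)-\Phi(t)\Big|.
\]
Unless stated otherwise, $c,C,n_0$ are positive constants that depend only on the dimensions and on the number $\epsilon$ in the statement at hand. They may change from line to line.

\section{The multivariate coefficient: preliminaries}\label{s:pre}

Let $(Y_i,X_i,Z_i)$, $i\le n$, be i.i.d.\ copies of $(Y,X,Z)\in\R^{d_Y}\times\R^{d_X}\times\R^{d_Z}$, where $n\ge3$. Put $W=(X,Z)$, and let $V$ denote a generic covariate. Let $\tm$ be the product of the one-dimensional marginals of $Y$, with distribution function $\tF$. Put $G(s)=\pr(Y\ge s)$, $G_V(s)=\pr(Y\ge s\mid V)$ and
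\[
D=\int G(1-G)\,d\tm,\quad A_V=\int\E[G_V(1-G_V)]\,d\tm,\quad T=1-\frac{A_Z}{D},\quad \Tc=1-\frac{A_W}{A_X}.
\]
We use the following facts from HLW (Theorem~2 and Lemma~12). We have $D>0$ if and only if $Y$ is not a.s.\ constant, and $A_V>0$ if and only if $Y$ is not a.s.\ a function of $V$. If $A_X>0$, then $\Tc=0$ if and only if $Y$ and $Z$ are conditionally independent given $X$.

Fix permutations $\pi_1,\dots,\pi_{d_Y}$ of $[n]$ such that each set $P_l=\{\pi_1(l),\dots,\pi_{d_Y}(l)\}$ has $d_Y$ elements. Put $\tY_l=(Y_{\pi_1(l),1},\dots,Y_{\pi_{d_Y}(l),d_Y})$, which has law $\tm$. Let $\tm_n$ be the empirical law of the $\tY_l$, with distribution function $\tF_n$. Let $M_V(i)$ index the Euclidean nearest neighbour of $V_i$, ties being broken uniformly and independently. Define
\[
G_n(s)=\frac1n\sum_i\one\{Y_i\ge s\},\qquad \hat p_V(s)=\frac1n\sum_i\one\{Y_i\ge s,\ Y_{M_V(i)}\not\ge s\},
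\]
\[
\hat D=\int G_n(1-G_n)\,d\tm_n,\quad \hat A_V=\int\hat p_V\,d\tm_n,\quad \hT=1-\frac{\hat A_Z}{\hat D},\quad \hTc=1-\frac{\hat A_W}{\hat A_X}.
\]
Since $\int G_n\,d\tm_n=n^{-1}\sum_i\tF_n(Y_i)$, these are the estimators of HLW. We set a coefficient to zero if its denominator vanishes.

We write $\hat\theta=1-\hat A/\hat B$ for either coefficient, and $B$ for the corresponding population denominator, $D$ or $A_X$. Finally, $\tau_n^2:=n\var(\hat\theta)$. No constant below depends on the permutations.

\section{Asymptotic normality under arbitrary dependence}\label{s:main}

The first theorem assumes only that the population coefficient is defined.

\begin{theorem}\label{t:all}
Let $\hat\theta$ be $\hT$ or $\hTc$, and suppose that $B\ge\epsilon>0$. Whenever $\sd(\hat\theta)>0$,
\[
\Kol(\hat\theta)\le\frac{C}{n\sd(\hat\theta)} .
\]
In particular, $\hat\theta$ is asymptotically normal as soon as $n^2\var(\hat\theta)\to\infty$.
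\end{theorem}

The next two theorems determine the order of the variance.

\begin{theorem}\label{t:unc}
Suppose that $A_Z=(1-T)D\ge\epsilon>0$. Then, for $\hat\theta=\hT$ and $n\ge n_0$,
\[
c\le\tau_n\le C\qquad\text{and}\qquad \Kol(\hT)\le C/\sqrt n .
\]
Conversely, if $Y$ is non-constant and a.s.\ a function of $Z$, then $\tau_n\to0$.
\end{theorem}

Every law for which $Y$ is not a function of $Z$ satisfies the hypothesis for some $\epsilon$. Since the constants are uniform, the law may also vary with $n$. We do not claim that $\tau_n$ converges; by Theorem~7 of HLW it need not.

\begin{theorem}\label{t:cond}
Suppose that $Y$ is not a.s.\ a function of $(X,Z)$. Suppose also that, with positive probability, neither the law of $Y$ given $X$ nor the law of $Z$ given $X$ is a point mass. Then the bounds displayed in Theorem~\ref{t:unc} hold for $\hTc$, with $c,C,n_0$ depending on the joint law.
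\end{theorem}

The second hypothesis is automatic if $\Tc>0$. It excludes only the case where conditional independence holds for a trivial reason. It cannot simply be dropped: if $Z$ is constant and $X$ has a density, then $\hTc=0$ almost surely.

The following proposition shows that the results are sharp.

\begin{proposition}\label{p:sharp}
Let $Y\in\{0,1\}$ with $\pr(Y=1)=1/2$.
\begin{itemize}
\item[(i)] For every joint law, $\Kol(\hT)\ge c/(n\sd(\hT))$ whenever $n\ge n_0$ and $n\sd(\hT)\ge1$. Here $c$ and $n_0$ are universal.
\item[(ii)] Let $Z$ be uniform on $[-1,1]^d$, and let $Y$ indicate that the first coordinate of $Z$ is positive, so that $T=1$. If $d\ge2$, then $\Kol(\hT)\le Cn^{-(d-1)/(2d)}$. If $d=1$, then $n(1-\hT)/4$ converges in law to Bernoulli$(1/4)$, and $n\sd(\hT)\to\sqrt3$.
\item[(iii)] Let $Z$ be as in (ii), with $d\ge3$. Let $\pr(Y=1\mid Z)$ be $3/4$ when the first coordinate of $Z$ is positive, and $1/4$ otherwise. Then $\sqrt n\,(T-\E\hT)\to\infty$.
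\end{itemize}
\end{proposition}

\subsection{Some intuition for the proof of Theorem~\ref{t:all}}

The usual Efron--Stein estimates in Stein's method give an error of order $\sqrt n/\sigma^2$ for a statistic with standard deviation $\sigma$. This matches $1/\sigma$ only if $\sigma^2$ has order $n$. We instead reveal the variables one at a time, and bound the error terms by the martingale increments, whose squares add up to $\sigma^2$ in expectation.

Let $\omega=(\omega_1,\dots,\omega_N)$ have independent coordinates, and let $\omega'$ be an independent copy. Let $\omega^j$ be $\omega$ with $\omega_j'$ in place of $\omega_j$. Put $\Delta_jg=g(\omega)-g(\omega^j)$ and $\cG_j=\sigma(\omega_k,\omega_k':k\le j)$.

\begin{lemma}\label{l:key}
Let $f=f(\omega)$ be bounded, with $\sigma=\sd(f)>0$. Put $a_j=\Delta_jf$, $b_j=\E[a_j\mid\cG_j]$, $H_{ij}=|\Delta_i\Delta_jf|$ for $i\ne j$, and $H_{ii}=0$. Let $K\ge1$.
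\begin{itemize}
\item[(i)] Suppose that almost surely, for every $j$,
\begin{equation}\label{e:cond}
|b_j|\le K,\qquad \E\Big[\sum_{i>j}H_{ij}\Big(1+\sum_{k\ge j}H_{ik}\Big)^2\Bigm|\cG_j\Big]\le K .
\end{equation}
Then $\Kol(f)\le CK/\sigma$, with $C$ universal.
\item[(ii)] If $\|a_j\|_8\le K$ and $\|\sum_iH_{ij}\|_3\le K$ for every $j$, then $\Kol(f)\le C_K\sqrt N/\sigma^2$.
\end{itemize}
\end{lemma}

Condition~\eqref{e:cond} involves only variables that have not yet been revealed, together with the current one. Nearest neighbour statistics satisfy it whatever the positions of the earlier points, provided the tie-breaking variables are revealed last.

The first step of the proof is the perturbative method of \citet{C08}, developed for the Kolmogorov distance by \citet{LP}; see \citet{D} for martingale versions. We use the monotonicity device of \citet{SZ}. Bounds of order $1/\sigma$ without assumptions on the growth of the variance are known for inhomogeneous Markov chains \citep{DH}. The new step here is the weighted estimate that leads to~\eqref{e:cond}.

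\section{Variance estimation and additional discussions}\label{s:var}

We first return to the independence test of HLW. Write $M=M_Z$. Let $L_1,L_2,L_3$ be the averages over $i$ of $\tF_n(Y_i\wedge Y_{i+1})$, of its square, and of $\tF_n(Y_i\wedge Y_{i+1})\tF_n(Y_i\wedge Y_{i+2})$. Put
\[
L_4=\tfrac1n\#\{i:M(M(i))=i\},\qquad L_5=\tfrac1n\#\{(i,k):i\ne k,\ M(i)=M(k)\},
\]
\[
s^2(L)=(L_2+L_1^2-2L_3)(1+L_4)+(L_3-L_1^2)L_5 .
\]
Let $\ell$ be the expectation of $L=(L_1,\dots,L_5)$ when $\tF_n$ is replaced by $\tF$. The null variance of HLW and its estimator are $\sigma_n^2=s^2(\ell)/D^2$ and $\hat\sigma_n^2=s^2(L)/\hat D^2$.

\begin{theorem}\label{t:null}
Suppose that $Y$ and $Z$ are independent and $D\ge\epsilon>0$. Then
\[
\sup_t\big|\pr(\sqrt n\,\hT/\hat\sigma_n\le t)-\Phi(t)\big|\le C/\sqrt n ,
\]
whatever value is given to the statistic where it is undefined. The same bound holds with $\sigma_n$ in place of $\hat\sigma_n$.
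\end{theorem}

Under dependence a different estimator is needed. Put $p_V=\E\hat p_V$, $\lambda_n=\E\hat A/\E\hat B$, and
\[
\kappa(y,y')=\tF(y)-\tF(y\wedge y'),\qquad \phi(y)=\int(1-2G(s))\one\{s\le y\}\,d\tm(s).
\]
For $\hT$, let $V$ range over $\{Z\}$, with $c_Z=1$. For $\hTc$, let $V$ range over $\{W,X\}$, with $c_W=1$ and $c_X=-\lambda_n$. Define
\begin{equation}\label{e:eta}
\eta_i=\sum_Vc_V\big\{\kappa(Y_i,Y_{M_V(i)})+p_V(\tY_i)\big\}-\lambda_n\big\{\phi(Y_i)+G(\tY_i)(1-G(\tY_i))\big\},
\end{equation}
where the last term is omitted for $\hTc$. Let $\hat\eta_i,\hat\kappa,\hat c_V$ be obtained by replacing $\tm,\tF,G,p_V,\lambda_n$ by $\tm_n,\tF_n,G_n,\hat p_V,1-\hat\theta$.

Divide the space of $V$ into cubes of volume $n^{-1/2}$. Let $\hat m_i^V$ be the average of $\hat\kappa(Y_k,Y_{M_V(k)})$ over those $k$ with $V_k$ in the same cube as $V_i$. Put
\[
\hat e_i^V=\hat c_V\big\{\hat\kappa(Y_i,Y_{M_V(i)})-\hat m_i^V\big\},\qquad \hat g_i=\hat\eta_i-\sum_V\hat e_i^V-\frac1n\sum_k\hat\eta_k .
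\]
Attach the index set $\{i,M_V(i)\}$ to $\hat e_i^V$, and the set $\{i\}\cup P_i$ to $\hat g_i$. List all these numbers as $\hat\zeta_x$, with index sets $I_x$, and define
\[
\hat\tau_n^2=\frac1{n\hat B^2}\sum_{x,y:\ I_x\cap I_y\ne\emptyset}\hat\zeta_x\hat\zeta_y .
\]
Like the estimators of \citet{LH} and \citet{GHL}, this adds up local covariances.

\begin{theorem}\label{t:est}
For every fixed law with $B>0$, $\hat\tau_n^2-\tau_n^2\to0$ in probability. Hence, if the variance lower bound of Theorem~\ref{t:unc} or~\ref{t:cond} applies, then $\sqrt n(\hat\theta-\E\hat\theta)/\hat\tau_n$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

\begin{remark}
Theorem~\ref{t:est} gives confidence intervals for $\E\hat\theta$. By Proposition~\ref{p:sharp}(iii), intervals for $T$ require a bias correction in general; see \citet{ACH} for one under regularity assumptions. We do not study this problem. Nor do we classify the limits that occur when $n\sd(\hat\theta)$ stays bounded.
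\end{remark}

\section{Population analysis}\label{s:pop}

This section prepares the variance lower bounds. As in \citet{S}, partition $\R^d\setminus\{0\}$ into $\gamma=\gamma_d$ Borel cones, within each of which all angles are less than $\pi/3$. For $x,y$ in the same cone,
\begin{equation}\label{e:cone}
0<\|y\|\le\|x\|\quad\Longrightarrow\quad\|x-y\|<\|x\| .
\end{equation}
Stone used this to bound nearest neighbour averages from above. We need a bound from below.

\begin{lemma}\label{l:rev}
Let $\Xi$ be a bounded measurable map into a separable Hilbert space, with $\langle\Xi(v),\Xi(v')\rangle\ge0$ for all $v,v'$. Then, for every law of $V$,
\[
\E\langle\Xi(V_1),\Xi(V_{M_V(1)})\rangle\ge\|\E\,\Xi(V)\|^2/(2\gamma+2).
\]
\end{lemma}

\begin{proof}
Let $q=\pr(M_V(1)=2\mid V_1,\dots,V_n)+\pr(M_V(2)=1\mid V_1,\dots,V_n)$. By exchangeability, the left side equals $\frac{n-1}2\E[q\langle\Xi(V_1),\Xi(V_2)\rangle]$.

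Condition on $V_3,\dots,V_n$ and partition the space into cells $Q$ as follows. Each distinct value among these points is a cell, with weight $m_Q$ equal to its multiplicity. Every other point is classified by its nearest such value $z$, with ties settled by a fixed rule, and by its cone at $z$. These cells have weight $m_Q=1$. Thus $\sum_Qm_Q\le(\gamma+1)(n-2)$.

If $V_1,V_2$ lie in one cell of the first kind, then $q=2/(m_Q+1)\ge1/m_Q$. If they lie in one cell of the second kind, then by~\eqref{e:cone} the one farther from $z$ has the other as its unique nearest neighbour, so $q\ge1$. By the Cauchy--Schwarz inequality, the conditional expectation of $q\langle\Xi(V_1),\Xi(V_2)\rangle$ is therefore at least
\[
\sum_Q\frac1{m_Q}\big\|\E[\Xi(V)\one_Q(V)]\big\|^2\ge\frac{\|\E\,\Xi(V)\|^2}{(\gamma+1)(n-2)}.\qedhere
\]
\end{proof}

Let $u(s)=\one\{Y\ge s\}-G_V(s)$, viewed in $L^2(\tm)$. Let $\Sigma_v(s,t)=\E[u(s)u(t)\mid V=v]$, viewed in $L^2(\tm\otimes\tm)$. If $u_1,u_2$ come from independent observations, then
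\begin{equation}\label{e:hs}
\E[\langle u_1,u_2\rangle^2\mid V_1=v,V_2=v']=\langle\Sigma_v,\Sigma_{v'}\rangle\in[0,1].
\end{equation}

\begin{lemma}\label{l:trace}
(i) $\|\E\Sigma_V\|^2\ge A_V^{d_Y+2}/(4(2d_Y)^{d_Y})$. (ii) For almost every $v$ with $\Sigma_v=0$, the law of $Y$ given $V=v$ is a point mass.
\end{lemma}

\begin{proof}
(i) Assume $A_V>0$, and put $\Sigma=\E\Sigma_V$ and $m=\lceil d_Y/A_V\rceil\le2d_Y/A_V$. Split each axis into at most $m$ sets, on each of which the marginal survival function varies by at most $1/m$. If $s,t$ lie in the same product cell $Q$, then $\E(u(s)-u(t))^2\le d_Y/m$. Hence $2\Sigma(s,t)\ge\Sigma(s,s)+\Sigma(t,t)-d_Y/m$.

Let $k=\sum_Q\one_{Q\times Q}/\tm(Q)$, the sum being over cells of positive mass. Since $\int\Sigma(s,s)\,d\tm(s)=A_V$, we get $\langle\Sigma,k\rangle\ge A_V-d_Y/(2m)\ge A_V/2$. Also $\|k\|^2\le m^{d_Y}$, and the Cauchy--Schwarz inequality gives (i).

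(ii) Let $E=\{v:\Sigma_v=0\}$. For $v\in E$ the conditional covariance operator of $u$ vanishes, and so does its trace $\int G_v(1-G_v)\,d\tm$. Thus $A_{V'}=0$ for $V'=(V,Y\one\{V\notin E\})$. So $Y$ is a.s.\ a function of $V'$, and hence a function of $V$ on $\{V\in E\}$.
\end{proof}

We also use Lemma~11.7 of \citet{AC}: for every measurable real function $h$,
\begin{equation}\label{e:nn}
h(V_1)-h(V_{M_V(1)})\to0\quad\text{in probability.}
\end{equation}
Since $p_V(s)=\E[G_{V_1}(s)(1-G_{V_{M_V(1)}}(s))]$, this gives the limit in
\begin{equation}\label{e:p}
\frac{A_V^2}{2\gamma+2}\le\int p_V\,d\tm\longrightarrow A_V .
\end{equation}
For the inequality, apply Lemma~\ref{l:rev} to $\Xi(v)=G_v(s)(1-G_v(s))$, which is at most each of its factors, and then use Jensen's inequality in $s$.

\section{Convergence analysis}\label{s:conv}

\subsection{Proof of Lemma~\ref{l:key}}

If $d_j(g)$ denotes the $j$-th martingale increment of $g(\omega)$, then $\E[b_j\Delta_jg]=2\E[d_j(f)d_j(g)]$. Hence
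\begin{equation}\label{e:cov}
\cov(f,g)=\frac12\sum_j\E[b_j\Delta_jg],\qquad \sum_j\E b_j^2=2\sigma^2 .
\end{equation}
The same identities hold conditionally on $\cG_i$, with the sums restricted to $j>i$. Put $\Theta=\sum_ja_jb_j$ and $\Theta^*=\sum_ja_j|b_j|$.

\paragraph{Step 1: Stein's method.} We claim that
\begin{equation}\label{e:stein}
\Kol(f)\le\sigma^{-2}\big(\tfrac12\sd(\Theta)+2\sd(\Theta^*)\big).
\end{equation}
We may assume $\E f=0$ and $\sigma=1$. Let $\varphi$ be the bounded solution of $\varphi'(x)-x\varphi(x)=\one\{x\le t\}-\Phi(t)$. Then $|\varphi'|\le1$, and $x\varphi(x)$ is nondecreasing and bounded by $1$ in absolute value \citep[Lemma~2.3]{CGS}. Put $h(x)=x\varphi(x)+\one\{x>t\}$. Up to a constant, $\varphi'$ is the difference of the two nondecreasing summands of $h$, so
\[
|\varphi(f)-\varphi(f-a_j)-a_j\varphi'(f)|\le a_j\big(h(f)-h(f-a_j)\big).
\]
Exchanging $\omega_j$ and $\omega_j'$ changes the signs of $a_j$ and $b_j$, and interchanges $f$ and $f-a_j$. Therefore $\E[a_j|b_j|h(f-a_j)]=-\E[a_j|b_j|h(f)]$, and $\E\Theta^*=0$. Applying~\eqref{e:cov} to $g=\varphi(f)$ now gives
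\[
|\E[\varphi'(f)-f\varphi(f)]|\le|\E[\varphi'(f)(1-\Theta/2)]|+\E[h(f)\Theta^*].
\]
Since $\E\Theta=2$ and $|h|\le2$, the claim follows.

\paragraph{Step 2: martingale increments.} Put $R_i^-=\sum_{j<i}H_{ij}|b_j|$ and $R_i^+=\sum_{j>i}H_{ij}|b_j|$. We split the $i$-th increment of $\Theta$ or $\Theta^*$ along $(\cG_i)$ into three parts.

For $j<i$, the variable $b_j$ is $\cG_{i-1}$-measurable, and
\[
\E[a_j\mid\cG_i]-\E[a_j\mid\cG_{i-1}]=\E[\Delta_i\Delta_jf\mid\cG_{i-1},\omega_i].
\]
These terms contribute at most $\|R_i^-\|_2$ in $L^2$. The term $j=i$ contributes at most $\|b_i^2\|_2$.

The terms $j>i$ contribute nothing for $\Theta^*$, since $\E[a_j|b_j|\mid\cG_{j-1}]=0$. For $\Theta$ they contribute $2(v_i-\E[v_i\mid\cG_{i-1}])$, where $v_i=\var(f\mid\cG_i)$. Let $v_i'=\var(f(\omega^i)\mid\cG_i)$. Then $v_i-v_i'=\cov(a_i,f+f(\omega^i)\mid\cG_i)$. By symmetry and the conditional form of~\eqref{e:cov}, the contribution is at most
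\[
2\|v_i-v_i'\|_2\le4\|\cov(a_i,f\mid\cG_i)\|_2\le2\|\E[R_i^+\mid\cG_i]\|_2 .
\]
By orthogonality of the increments,
\begin{equation}\label{e:theta}
\var\Theta,\ \var\Theta^*\le12\sum_i\E\Big[b_i^4+(R_i^-)^2+\E[R_i^+\mid\cG_i]^2\Big].
\end{equation}

\paragraph{Step 3: weights.} Put $r_{ij}=1+\sum_{k\ge j}H_{ik}$. Since $H_{ij}/r_{ij}^2\le1/r_{i,j+1}-1/r_{ij}$, we have
\begin{equation}\label{e:tel}
\sum_jH_{ij}/r_{ij}^2\le1\quad\text{for every }i.
\end{equation}
By the Cauchy--Schwarz inequality, $(R_i^-)^2\le\sum_{j<i}H_{ij}r_{ij}^2b_j^2$. Under~\eqref{e:cond}, it follows that
\[
\sum_i\E(R_i^-)^2\le\sum_j\E\Big[b_j^2\,\E\Big[\sum_{i>j}H_{ij}r_{ij}^2\Bigm|\cG_j\Big]\Big]\le2K\sigma^2 .
\]
For $R_i^+$ we use the two bounds in the opposite order. By the conditional Cauchy--Schwarz inequality and~\eqref{e:cond},
\[
\E[R_i^+\mid\cG_i]^2\le K\,\E\Big[\sum_{j>i}b_j^2H_{ji}/r_{ji}^2\Bigm|\cG_i\Big].
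\]
Taking expectations and summing over $i$ with~\eqref{e:tel} again gives $2K\sigma^2$. Finally $\sum_i\E b_i^4\le2K^2\sigma^2$. With~\eqref{e:stein} and~\eqref{e:theta}, this proves (i).

For (ii), put $S_i=\sum_jH_{ij}$. Then
\[
\sum_i(R_i^-+R_i^+)^2\le\sum_{i,j}H_{ij}S_ib_j^2\le\sum_iS_i^3+\sum_jS_jb_j^4 .
\]
So the right side of~\eqref{e:theta} is at most $C_KN$. \qed

\subsection{Preliminary lemmas}

Let $U_k=(U^V_{kl})_{V,l}$, $k\le n$, consist of independent uniform \emph{priorities}. We realize $M_V(k)$ as the $l\ne k$ that minimizes $(\|V_k-V_l\|,U^V_{kl})$ lexicographically. Take $N=2n$, $\omega_k=(Y_k,X_k,Z_k)$ and $\omega_{n+k}=U_k$. The \emph{index} $\bar\alpha$ of the coordinate $\alpha=k$ or $\alpha=n+k$ is $k$.

Fix $j\in\{0,\dots,n\}$, with $\cG_0$ trivial. A configuration is \emph{admissible} if it arises from $\omega$ by priming at most two coordinates $\alpha\ge j$. The \emph{pool} of an index $l$ is $\{\omega_l\}$ if $l<j$, and $\{\omega_l,\omega_l'\}$ otherwise.

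A \emph{viewer} of $k$ is a choice of a covariate $V$ (there are at most two), a member of the pool of $k$, and one of $U_k,U_k'$. The viewer orders the indices $l\ne k$ first by its smallest $V$-distance to the pool of $l$, and then by priority. Call $l\ne j$ \emph{attained} for this viewer if $\omega_l$ achieves that smallest distance.

Let $\nu_k$ be the least $m$ such that every viewer of $k$ has three attained indices among its first $m$. Set $\nu_k=n-1$ if there is no such $m$. Let $\cB_k^m$ consist of $P_k$, of $\{k,k+1,k+2\}\cap[n]$, and of the first $m$ indices of every viewer of $k$. Put $\cB_k=\cB_k^{\nu_k}$.

In an admissible configuration, one of the three attained indices is unchanged, and it beats every index later in the order. Hence $M_V(k)\in\cB_k$, and $M_V(k)$ is determined by the coordinates with index in $\cB_k$.

Join $k$ and $l$ if $\cB_k\cap\cB_l\ne\emptyset$. Let $N_r(k)$ be the ball of radius $r$ around $k$ in this graph. Note that $\cB_k\subseteq N_1(k)$. When no $j$ is specified, we take $j=0$.

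\begin{lemma}\label{l:ball}
For all integers $r,p\ge1$ and all $j,k$, almost surely $\E[|N_r(k)|^p\mid\cG_j]\le C_{r,p}$. The constant depends only on $r,p$ and the dimensions.
\end{lemma}

\begin{proof}
Condition on $\cG_j$ and on the unordered pools. The remaining randomness consists of the priorities and, for each $l>j$, an independent fair coin that selects $\omega_l$ from its pool. For a given viewer, the indices $l\ne j$ are attained independently, each with probability at least $1/2$. So
\begin{equation}\label{e:nu}
\pr(\nu_k\ge m\mid\text{priorities})\le Ce^{-cm}.
\end{equation}
For fixed $m$, the sets $\cB_k^m$ depend only on the priorities. They are independent over $k$, and $|\cB_k^m|\le Cm$. We claim that
\begin{equation}\label{e:in}
\sum_k\pr(l\in\cB_k^m)\le Cm\quad\text{for every }l .
\end{equation}
The deterministic parts of the $\cB_k^m$ contribute at most $d_Y+3$. Fix $V$ and the location $z$ of a member of the pool of $l$, and consider the viewers for which $z$ is a nearest such location.

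Suppose a viewer lies in some cone at $z$, and $2m+1$ other pool points in that cone are at least as close to $z$. By~\eqref{e:cone}, it places at least $m$ indices before $l$. So each cone contributes at most $Cm$. Next, suppose that $s\ge1$ indices other than $l$ have a pool point at $z$. There are at most $4s$ viewers at $z$, and each sees $s$ indices at distance zero. Each therefore has $l$ among its first $m$ with probability at most $m/s$. This proves~\eqref{e:in}.

Call a sequence of distinct indices $k_0=k,k_1,\dots,k_t$ \emph{$m$-connected} if each $\cB^m_{k_a}$, $a\ge1$, meets the union of its predecessors. Define \emph{connected} in the same way with the sets $\cB_{k_a}$. By independence and~\eqref{e:in}, the expected number of $m$-connected sequences is at most $t!(Cm)^{2t}$. A connected sequence is $m$-connected for $m=\max_a\nu_{k_a}$. By~\eqref{e:nu}, the number $J_t$ of connected sequences satisfies
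\[
\E J_t\le\sum_{m\ge1}t!(Cm)^{2t}(t+1)Ce^{-cm}\le C_t .
\]
Every $p$-tuple from $N_r(k)$ is contained in a connected sequence with $t\le pr$. Thus $|N_r(k)|^p\le\sum_{t\le pr}(t+1)^pJ_t$.
\end{proof}

Call $L=n^{-q}\sum_{k_1,\dots,k_q}g_{k_1\dots k_q}$, with $q\le3$, a \emph{local average} if the following two conditions hold for each $j$, on admissible configurations.
\begin{itemize}
\item The term $g_{k_1\dots k_q}$ is determined by the coordinates with index in $\bigcup_aN_2(k_a)$.
\item Either $|g_{k_1\dots k_q}|\le C$, or $q=1$ and $|g_k|\le C|N_1(k)|$.
\end{itemize}
Expanding the empirical measures shows that $\hat A_V,\hat D,L_1,L_2,L_3$ are local averages. So are $L_4$ and $L_5$, because $M(M(k))=k$ and $M(k)=M(l)$ involve only indices whose sets $\cB$ meet $\cB_k$.

\begin{lemma}\label{l:loc}
Let $f=n\Psi(\mathbf L)$, where $\mathbf L$ is a vector of at most seven local averages and the first two derivatives of $\Psi$ are bounded by $C$. Then $\|f-\E f\|_p\le C_p\sqrt n$ for every $p\ge2$. Moreover, with $K\le C$, the hypotheses of Lemma~\ref{l:key}(ii) hold, and~\eqref{e:cond} holds for every $j\le n$.
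\end{lemma}

\begin{proof}
Fix $j\le n$, and put $\rho_\alpha=|N_3(\bar\alpha)|^2$. Changing coordinate $\alpha$ within the admissible configurations changes $n\mathbf L$ by at most $C\rho_\alpha$. A term contributes to $\Delta_\alpha\Delta_\beta\mathbf L$ only if $\bar\alpha\in N_2(k_a)$ and $\bar\beta\in N_2(k_b)$ for some $a,b$. If $\bar\beta\notin N_4(\bar\alpha)$, this forces $a\ne b$, so that $|\Delta_\alpha\Delta_\beta\,n\mathbf L|\le C\rho_\alpha\rho_\beta/n$. Taylor's formula gives
\[
|\Delta_\alpha\Delta_\beta\Psi(\mathbf L)|\le C|\Delta_\alpha\Delta_\beta\mathbf L|+C|\Delta_\alpha\mathbf L||\Delta_\beta\mathbf L| .
\]
Hence, for all $\alpha,\beta\ge j$,
\[
|a_\alpha|\le C\rho_\alpha,\qquad H_{\alpha\beta}\le C\rho_\alpha\big(\one\{\bar\beta\in N_4(\bar\alpha)\}+\rho_\beta/n\big).
\]
With $\bar\rho=n^{-1}\sum_\beta\rho_\beta$, it follows that
\[
S_\alpha:=\sum_{\beta\ge j}H_{\alpha\beta}\le C\rho_\alpha\big(|N_4(\bar\alpha)|+\bar\rho\big).
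\]
By Lemma~\ref{l:ball}, all moments of $\rho_\alpha$, $\bar\rho$ and $S_\alpha$ given $\cG_j$ are bounded. For $j=0$ this verifies the hypotheses of Lemma~\ref{l:key}(ii). Burkholder's inequality then gives $\|f-\E f\|_p\le C_p(\sum_\alpha\|a_\alpha\|_p^2)^{1/2}\le C_p\sqrt n$.

For $j\ge1$ we get $|b_j|\le C$. If $\bar\alpha\in N_4(j)$, then $N_4(\bar\alpha)\subseteq N_8(j)$. Therefore
\[
\sum_{\alpha>j}H_{j\alpha}(1+S_\alpha)^2\le C|N_8(j)|^9(1+\bar\rho)^2+\frac Cn\sum_{\alpha>j}\rho_j\rho_\alpha(1+S_\alpha)^2 .
\]
H\"older's inequality bounds the conditional expectation of the right side by $C$.
\end{proof}

The next lemma extends the H\'ajek representation of \citet{LH} and gives a rate for it.

\begin{lemma}\label{l:lin}
With constants depending only on the dimensions,
\begin{align*}
\hat A_V&=\frac1n\sum_i\big\{\kappa(Y_i,Y_{M_V(i)})+p_V(\tY_i)\big\}-\int p_V\,d\tm+O_2(1/n),\\
\hat D&=\frac1n\sum_i\big\{\phi(Y_i)+G(\tY_i)(1-G(\tY_i))\big\}-\E\phi(Y)+O_2(1/n).
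\end{align*}
\end{lemma}

\begin{proof}
Let $w$ be measurable with $|w|\le1$, and put $E_w=\sup_y|\int w(s)\one\{s\le y\}\,d(\tm_n-\tm)(s)|$. Each $P_l$ meets at most $d_Y(d_Y-1)$ others. So $[n]$ splits into at most $d_Y^2$ classes, within each of which the $\tY_l$ are i.i.d. For a VC-subgraph class with envelope $1$, the supremum of a centred sum of $m$ i.i.d.\ terms has $L^4$ norm $O(\sqrt m)$ \citep[Theorem~2.14.1]{VW}. Hence
\begin{equation}\label{e:vc}
\|E_w\|_4\le C/\sqrt n,\qquad\big\|\sup_s|G_n(s)-G(s)|\big\|_4\le C/\sqrt n .
\end{equation}
Let $M$ be $M_V$ or the identity. Put $g(s)=n^{-1}\sum_k\one\{s\le Y_k\wedge Y_{M(k)}\}$ and $\bar g=\E g$. We show that
\[
R:=\int w\,(g-\bar g)\,d(\tm_n-\tm)=O_2(1/n).
\]
Priming coordinate $\alpha$ changes at most $|N_1(\bar\alpha)|$ terms of $g$. By the Efron--Stein inequality, $\var g(s)\le C/n$ for each $s$. Resampling the observations in $P_l$ turns $g$ into a copy independent of $\tY_l$, at a uniform cost $O_2(1/n)$. It follows that
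\begin{equation}\label{e:pt}
(g-\bar g)(\tY_l)=O_2(n^{-1/2}),\qquad\big|\E[w(\tY_l)(g-\bar g)(\tY_l)]\big|\le C/n .
\end{equation}
In particular $|\E R|\le C/n$. With a superscript $\alpha$ denoting the primed version,
\[
\Delta_\alpha R=\int w\,(g-g^\alpha)\,d(\tm_n-\tm)+\int w\,(g^\alpha-\bar g)\,d(\tm_n-\tm_n^\alpha).
\]
The first integral is at most $2|N_1(\bar\alpha)|E_w/n$ in absolute value. The second is $1/n$ times a sum of at most $2d_Y$ terms, each $O_2(n^{-1/2})$ by~\eqref{e:pt}. So $\Delta_\alpha R=O_2(n^{-3/2})$, and the Efron--Stein inequality gives $\var R\le C/n^2$.

For $\hat A_V$, note that $\hat p_V$ is the difference of two such functions $g$, and take $w=1$. For $\hat D$, write
\[
G_n(1-G_n)=G(1-G)+(1-2G)(G_n-G)-(G_n-G)^2,
\]
take $w=1-2G$, and use~\eqref{e:vc} for the last term.
\end{proof}

\begin{lemma}\label{l:small}
If $|h|\le1$ and $h_k=h(\omega_k,\omega_{M_V(k)})$, then $\var(\sum_kh_k)\le Cn\|h_1\|_2$.
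\end{lemma}

\begin{proof}
The terms that change when $\alpha$ is primed have $k\in N_1(\bar\alpha)$. The set of these terms is invariant under exchanging $\omega_\alpha$ and $\omega_\alpha'$. So
\[
\E\Big(\Delta_\alpha\sum_kh_k\Big)^2\le4\E\Big[|N_1(\bar\alpha)|\sum_{k\in N_1(\bar\alpha)}|h_k|\Big].
\]
The sum over $\alpha$ is at most $8\sum_k\E[|h_k||N_2(k)|^2]$. Conclude by the Efron--Stein inequality and Lemma~\ref{l:ball}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:all}}

A nonzero denominator $\hat B$ is at least $n^{-3}$, so $|\hat\theta|\le2n^3$. The theorem is therefore trivial if $n<n_0$, and also if $n\sd(\hat\theta)\le1$. By Lemma~\ref{l:lin} and~\eqref{e:p}, we have $\E\hat B\ge c_0$ for $n\ge n_0$, where $c_0>0$ depends only on $\epsilon$ and the dimensions.

Choose a smooth, compactly supported $\Psi$ that equals $1-x/y$ on $[0,1]\times[c_0/2,1]$. Put $f=n\Psi(\hat A,\hat B)$. Lemma~\ref{l:loc} with $p=40$ gives $\pr(\hat B<c_0/2)\le Cn^{-20}$. Thus
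\begin{equation}\label{e:trunc}
\pr(f\ne n\hat\theta)\le Cn^{-20},\qquad f-n\hat\theta=O_2(n^{-6}),\qquad\tau_n\le C .
\end{equation}

Lemma~\ref{l:loc} verifies~\eqref{e:cond} for $j\le n$. For $j>n$, the condition involves only priority coordinates. As functions of these, $\hat A$ and $\hat B$ are sums over $k$ of terms in $[0,1/n]$, the $k$-th of which depends only on $U_k$. Their second differences therefore vanish. So $|a_j|\le C$, and $H_{ik}\le C/n$ for $i,k>n$, which gives~\eqref{e:cond} again.

By Lemma~\ref{l:key}(i), $\Kol(f)\le C/\sd(f)$. Since $1\le n\sd(\hat\theta)\le C\sqrt n$, the bounds~\eqref{e:trunc} transfer this to $\hat\theta$. \qed

\subsection{Proofs of Theorems~\ref{t:unc} and~\ref{t:cond}}

In view of Theorem~\ref{t:all} and~\eqref{e:trunc}, the displayed bounds follow from a lower bound on $\tau_n$. Expanding $\Psi$ at $(\E\hat A,\E\hat B)$ and using Lemmas~\ref{l:loc} and~\ref{l:lin}, we get
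\begin{equation}\label{e:lin}
\hat\theta=1-\lambda_n-\frac1{n\,\E\hat B}\sum_i(\eta_i-\E\eta_i)+O_2(1/n).
\end{equation}
Let $\Sigma_i$ and $u_i$ be the objects of Section~\ref{s:pop} for observation $i$, formed with the covariate $Z$ for $\hT$ and with $W$ for $\hTc$. Condition on all values of this covariate and on the priorities. The $Y_i$ are then independent. Consider the Hoeffding decomposition of $\sum_i\eta_i$, and put
\[
c_{ik}=\sum_Vc_V\big(\one\{M_V(i)=k\}+\one\{M_V(k)=i\}\big).
\]
We have $\tF(Y_i\wedge Y_k)=\int\one\{Y_i\ge s\}\one\{Y_k\ge s\}\,d\tm(s)$. So, if the pair $\{i,k\}$ lies in no $P_l$, its Hoeffding component is $-c_{ik}\langle u_i,u_k\rangle$. There are at most $nd_Y^2$ other pairs, and each has $\E c_{ik}^2\le C/n$. By orthogonality, \eqref{e:hs} and $\E\hat B\le1$,
\begin{equation}\label{e:low}
\tau_n\ge\sqrt{\Lambda_n}-\frac C{\sqrt n},\qquad\Lambda_n:=\frac1n\sum_{i<k}\E\big[c_{ik}^2\langle\Sigma_i,\Sigma_k\rangle\big].
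\end{equation}

\paragraph{The unconditional coefficient.} Here $D\ge A_Z\ge\epsilon$ and $c_{ik}^2\ge c_{ik}$. Lemmas~\ref{l:rev} and~\ref{l:trace}(i) give
\[
\Lambda_n\ge\E\langle\Sigma_1,\Sigma_{M_Z(1)}\rangle\ge cA_Z^{d_Y+2},
\]
which is the required bound.

Now suppose that $A_Z=0<D$. By~\eqref{e:p} and Lemma~\ref{l:lin}, $\lambda_n\to0$. The variables $\kappa(Y_1,Y_{M_Z(1)})$ and $p_Z(\tY_1)$ lie in $[0,1]$, and both have mean $\int p_Z\,d\tm\to0$. Apply Lemma~\ref{l:small} to the $\kappa$-terms of~\eqref{e:eta}. Each remaining term tends to zero in $L^2$ and is independent of all but boundedly many others. Hence $\var(\sum_i\eta_i)=o(n)$, and $\tau_n\to0$ by~\eqref{e:lin}.

\paragraph{The conditional coefficient.} By~\eqref{e:p} and Lemma~\ref{l:lin}, $\lambda_n\to\lambda:=1-\Tc$. For a Borel set $S$, put
\[
\Xi(W)=\big(\Sigma_W\one\{Z\in S\},\ \Sigma_W\one\{Z\notin S\}\big),\qquad \Xi_i=\Xi(W_i),\qquad\bar\Xi(X)=\E[\Xi(W)\mid X].
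\]
Then $0\le\langle\Xi_i,\Xi_k\rangle\le\langle\Sigma_i,\Sigma_k\rangle\le1$, and at most $2n$ of the $c_{ik}$ are nonzero. By the Cauchy--Schwarz inequality,
\begin{align*}
\sqrt{2\Lambda_n}&\ge\frac1n\sum_{i<k}\E[c_{ik}\langle\Xi_i,\Xi_k\rangle]
=\E\langle\Xi_1,\Xi_{M_W(1)}\rangle-\lambda_n\E\langle\bar\Xi(X_1),\bar\Xi(X_{M_X(1)})\rangle\\
&\longrightarrow(1-\lambda)\E\|\Xi(W)\|^2+\lambda\E\|\Xi(W)-\bar\Xi(X)\|^2 .
\end{align*}
The limit follows from~\eqref{e:nn}, applied at each $(s,t)$, and dominated convergence. It remains to choose $S$ so that the limit is positive.

If $\lambda<1$, any $S$ will do, since $\E\|\Xi(W)\|^2=\E\|\Sigma_W\|^2>0$ by Lemma~\ref{l:trace}(i). If $\lambda=1$, conditional independence gives $\Sigma_W=\Sigma_X$. The limit then equals
\[
2\E\big[\|\Sigma_X\|^2\var(\one\{Z\in S\}\mid X)\big].
\]
By Lemma~\ref{l:trace}(ii) and the hypothesis, with positive probability $\Sigma_X\ne0$ and the law of $Z$ given $X$ is not a point mass. A law that is not a point mass gives some rational box a mass in $(0,1)$. Hence one of these countably many boxes $S$ makes the limit positive. \qed

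\subsection{Proof of Theorem~\ref{t:null}}

Put $Q=\hat D-\hat A_Z$ and $h(y)=\E\tF(y\wedge Y)$. Under independence, $p_Z=G(1-G)$ and $\phi=\tF-2h$. Lemma~\ref{l:lin} gives $nQ=S+O_2(1)$, where
\begin{align*}
S&=\sum_i\big\{\tF(Y_i\wedge Y_{M(i)})-2h(Y_i)+\E h(Y)\big\}\\
&=\sum_i\langle u_i,u_{M(i)}\rangle+\sum_i(|M^{-1}(i)|-1)(h(Y_i)-\E h(Y)).
\end{align*}
Given $M$, this is a centred Hoeffding decomposition. Put
\[
\Gamma_1=\E\langle u_1,u_2\rangle^2=\ell_2+\ell_1^2-2\ell_3,\qquad\Gamma_2=\var h(Y)=\ell_3-\ell_1^2 .
\]
Then $\E[S^2\mid M]=n\Gamma_1(1+L_4)+n\Gamma_2L_5$, so $\var S=ns^2(\ell)$. By~\eqref{e:hs} and Lemma~\ref{l:trace}(i), $s^2(\ell)\ge\Gamma_1\ge c$. By Lemma~\ref{l:ball}, $|\ell|\le C$.

Choose $\psi$, bounded together with its first two derivatives, that equals $1/s(\cdot)$ within distance $c$ of $\ell$. Put $f=nQ\psi(L)$. By Lemma~\ref{l:loc} and~\eqref{e:vc}, we have $\|Q\|_4+\|L-\ell\|_4\le C/\sqrt n$. Therefore $f=S/s(\ell)+O_2(1)$, which gives
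\[
|\E f|\le C,\qquad|\sd(f)-\sqrt n|\le C .
\]
Since $|Q|\le1$, Lemmas~\ref{l:loc} and~\ref{l:key}(ii) apply and give $\Kol(f)\le C/\sqrt n$. Replacing the mean by $0$ and the standard deviation by $\sqrt n$ costs a further $C/\sqrt n$. Finally, $f/\sqrt n=\sqrt n\,\hT/\hat\sigma_n$ outside an event of probability at most $C/n$.

For $\sigma_n$, replace $\psi(L)$ by a smooth function of $\hat D$ that equals $D/(\hat Ds(\ell))$ near $D$. \qed

\appendix
\section{Proofs of additional results}

\subsection{Proof of Theorem~\ref{t:est}}

Put $m_V(v,v')=\int G_v(1-G_{v'})\,d\tm$, and write
\[
\kappa(Y_i,Y_{M_V(i)})=m_V(V_i,V_i)+r_i^V+\varepsilon_i^V,\qquad r_i^V=m_V(V_i,V_{M_V(i)})-m_V(V_i,V_i).
\]
The variable $\varepsilon_i^V$ is centred given the priorities and all $V_k$. By~\eqref{e:nn}, $\|r_1^V\|_2\to0$. So $\var(\sum_ir_i^V)=o(n)$ by Lemma~\ref{l:small}.

Let $e_i^V=c_V\varepsilon_i^V$, and let $g_i$ be the centred version of $\eta_i-\sum_Vc_V(r_i^V+\varepsilon_i^V)$. Then $g_i$ depends only on the observations in $\{i\}\cup P_i$. List these variables as $\zeta_x$, in the same order as the $\hat\zeta_x$.

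We have $\E[\zeta_x\zeta_y\one\{I_x\cap I_y=\emptyset\}]=0$. For two $g$-terms this follows from independence. Otherwise, let $V$ be the largest covariate that occurs in an $e$-term of the pair, and condition on the priorities and all $V_k$. Both index sets are then fixed, the observations are independent, and that $e$-term is centred. By~\eqref{e:lin}, it follows that
\[
(\E\hat B)^2\tau_n^2=\E\Omega+o(1),\qquad\Omega:=\frac1n\sum_{I_x\cap I_y\ne\emptyset}\zeta_x\zeta_y .
\]
As $\Omega$ is a local average, $\Omega-\E\Omega\to0$ in probability. A term attached to observation $i$ meets at most $3|N_1(i)|$ terms. All terms are bounded when $\hat B\ge c_0/2$. By Lemma~\ref{l:ball} and the Cauchy--Schwarz inequality, it thus suffices to show that $n^{-1}\sum_x(\hat\zeta_x-\zeta_x)^2\to0$ in probability.

The errors in $\hat\eta_i$, $\hat\kappa$, $\hat c_V$ and the centring are controlled by~\eqref{e:vc}, \eqref{e:pt} and Lemma~\ref{l:loc}. It remains to treat $\hat m_i^V$. Averaging within cubes is an orthogonal projection $\Pi$ of $\R^n$, so $\E\|\Pi r^V\|^2=o(n)$. Approximating $m_V(v,v)$ in $L^2$ by a uniformly continuous function gives $\E\|(I-\Pi)(m_V(V_i,V_i))_i\|^2=o(n)$.

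Finally, let $n_i$ be the number of observations in the cube of $V_i$, and let $O$ be the number of occupied cubes. Then
\[
\E\|\Pi\varepsilon^V\|^2\le\E\sum_i|N_1(i)|/n_i\le C\sqrt{n\,\E O}.
\]
For each $R$ we have $\E O\le n\pr(\|V\|>R)+C_R\sqrt n$. So the last bound is $o(n)$. \qed

\subsection{Proof of Proposition~\ref{p:sharp}}

Let $\bar Y$ be the sample mean, and let $J=\#\{i:Y_i=1,\ Y_{M_Z(i)}=0\}$. If $0<\bar Y<1$, the definitions give
\[
f:=n(1-\hT)=\frac{J}{\bar Y(1-\bar Y)} .
\]

(i) Put $\sigma=\sd(f)\ge1$. Fix a small universal $\delta>0$, and put $R=\sqrt{2/\delta}$. For large $n$, the event $|\bar Y-1/2|\le\delta/\sqrt n$ has probability at least $\delta$. On this event $f\in[4J,4J+32\delta^2]$, because $J\le n$. By Chebyshev's inequality, with probability at least $\delta/2$ we also have $|f-\E f|\le R\sigma$.

In that case $(f-\E f)/\sigma$ lies in a fixed union of at most $R\sigma$ intervals of length $32\delta^2/\sigma$. This union has normal measure at most $32R\delta^2\le\delta/4$. Hence $2R\sigma\Kol(f)\ge\delta/4$.

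(ii) Let $d=1$. Only the smallest positive observation can contribute to $J$. Near zero, the rescaled sample converges to a Poisson process. So $\pr(J=1)\to\pr(E_1+E_2<E_3)=1/4$, where the $E_i$ are independent standard exponentials. Since $J\le1$ and $\bar Y$ concentrates exponentially at $1/2$, both claims follow.

For $d\ge2$ we use a shielding argument in the style of \citet{AB}. Put $\delta=n^{-1/d}$. Take at least $cn^{1-1/d}$ disjoint balls of radius $\delta$ in the cube, centred on the dividing hyperplane. Call a ball \emph{good} if the following hold.
\begin{itemize}
\item It has exactly three sample points within $\delta/2$ of its centre. All three lie within $\delta/10$ of the centre, and exactly two of them are on the positive side.
\item Each cell of a fixed finite partition of the remaining shell, into sets of positive volume and diameter less than $\delta/10$, contains at least two sample points.
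\end{itemize}
By scaling, each ball is good with probability at least $c$ for large $n$. In a good ball, the three inner points have their nearest neighbours among themselves, and no other point has an inner point as its nearest neighbour.

Condition on everything except the positions of these inner points within their half-balls. Then $\bar Y$ is fixed, and $J$ is a constant plus one i.i.d.\ non-degenerate term for each good ball. Hence $\var f\ge cn^{1-1/d}$, and Theorem~\ref{t:all} applies.

(iii) Let $q_n$ be the probability that $Z_1$ and its nearest neighbour lie on opposite sides of the hyperplane. Each good ball contains such a point, so $q_n\ge cn^{-1/d}$. By symmetry, $p_Z(1)=3/16+q_n/8$. Also $p_Z(0)=0$, $D=1/8$ and $T=1/4$. Lemma~\ref{l:lin} and~\eqref{e:lin} give $\E\hT=T-q_n/2+O(1/n)$, which proves the claim for $d\ge3$. \qed

\end{document}
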